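# Fourth-order entropy estimates for effective dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Legoll and Lelièvre introduced a Markov approximation of $\xi(X_t)$, where $X_t$ is an overdamped Langevin process and $\xi$ a reaction coordinate. They bounded the relative entropy between the time marginals by a quantity of second order in two parameters. These measure the coupling with the eliminated variables and the fluctuations of $|\nabla\xi|$ on level sets. Under the same assumptions, we show that the error is of fourth order when the system starts at local equilibrium. The estimates are uniform in time and in the dimension, and involve no bound on the free energy. When $|\nabla\xi|$ is constant on level sets, we find the best possible bound, constants included, for all initial conditions of finite entropy. For a general $\xi$, fourth order holds for initial densities in $L\ln^2L$, and the exponent 2 cannot be lowered. We also replace the uniform smallness of the fluctuations of $|\nabla\xi|$ by a moment bound.

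## 1. Motivation

### 1.1. The effective dynamics and its time marginals

Let $X_t\in\mathbb R^n$ solve
$$dX_t=-\nabla V(X_t)\,dt+\sqrt{2\beta^{-1}}\,dW_t ,$$
with invariant probability measure $\mu\propto e^{-\beta V}dx$, and let $\xi:\mathbb R^n\to\mathbb R^k$ be a reaction coordinate. We write $\bar\mu=e^{-\beta A}dz$ for the law of $\xi$ under $\mu$, and $\mu_z$ for $\mu$ conditioned on $\Sigma_z=\{\xi=z\}$.

The process $\xi(X_t)$ is in general not Markov. Legoll and Lelièvre [6] proposed to average its drift and its diffusion matrix against $\mu_z$. This gives the *effective dynamics* $y_t$, with generator
$$\beta^{-1}e^{\beta A}\operatorname{div}\big(e^{-\beta A}\sigma^2\nabla\,\cdot\,\big),\qquad \sigma^2(z)=\int\nabla\xi\nabla\xi^\top d\mu_z .$$

Let $\psi_t$, $\psi_t^\xi$ and $\phi_t$ be the laws of $X_t$, $\xi(X_t)$ and $y_t$, with $\phi_0=\psi_0^\xi$. With $H$ the relative entropy, set
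$$E(t)=H(\psi_t^\xi|\phi_t),\qquad H_0=H(\psi_0|\mu)<\infty,\qquad \Delta(t)=H_0-H(\psi_t|\mu).$$

The main result of [6] concerns $k=1$ and uses four assumptions.

- **[H1]** $V$ and $\xi$ are smooth, and $0<m\le|\nabla\xi|\le M$.
- **[H2]** Each $\mu_z$ satisfies the logarithmic Sobolev inequality $H(\cdot|\mu_z)\le\frac1{2\rho}I(\cdot|\mu_z)$, where $I$ is the Fisher information.
- **[H3]** The gradient along $\Sigma_z$ of the local mean force $F$ (see Section 2.1) is bounded by $\kappa$.
- **[H4]** $\big||\nabla\xi|^2-\sigma^2\big|\le\lambda\sigma^2$.

It states [6, Proposition 3.1] that
$$E(t)\le\frac14\Big(\frac{M^2\lambda^2}{m^2}+\theta^2\Big)\Delta(t),\qquad \theta=\frac{M\beta\kappa}{\rho}.\tag{1}$$

### 1.2. Earlier work

Duong, Lamacz, Peletier, Schlichting and Sharma [2] extended (1) to $k\ge1$, and Hartmann, Neureither and Sharma [5] treated non-reversible dynamics. These entropy bounds are of second order, like (1). As pointed out in [2], they need not be small when $\rho\to\infty$ unless $\lambda$ is small.

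Wasserstein estimates [2] and pathwise estimates [7, 9] are also available. They require Lipschitz-type bounds on the effective coefficients, and their constants grow with time.

The effective dynamics is a Galerkin projection of the full one [16], and its eigenvalue error is quadratic in the eigenfunction error [10]. This suggests that (1) may be squared, as in the Aubin–Nitsche argument for finite elements. We are not aware of such a result for the time marginals.

### 1.3. Statement of the main results and outline

We distinguish the *microscopic* part of the entropy,
$$H_m(t)=H(\psi_t|\mu)-H(\psi_t^\xi|\bar\mu)\ge0 .$$
The law $\psi_0$ is a *local equilibrium* if $H_m(0)=0$. This means that $\xi(X_0)$ has an arbitrary density and that the law of $X_0$ given $\xi(X_0)=z$ is $\mu_z$.

For $k=1$, let $\lambda_p$ be the supremum over $z$ of the $L^p(\mu_z)$ norm of $|\nabla\xi|/\sigma-\sigma/|\nabla\xi|$. Then $\lambda_p\le\lambda_\infty\le M\lambda/m$. Put $\gamma_p^2=\theta^2+\lambda_p^2$. The results below hold for every $k$, with the definitions of Section 2.

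**All initial conditions.** We prove in Section 3 that
$$E(t)\le\theta^2H_m(0)+(\lambda_\infty^2+3\theta^4)\,\Delta(t).$$
When $\lambda_\infty=0$, we identify the best bound in terms of the decrements of $H(\psi_t|\mu)$ and $H_m(t)$. At local equilibrium it gives
$$E(t)\le\frac{\theta^4}{4(1+\theta^2)}\,\Delta(t),$$
and this constant is optimal for every $\theta$.

**Nonlinear reaction coordinates.** One would like to replace $\lambda_\infty^2$ by $\lambda_\infty^4$ above. This is false, even at local equilibrium. We prove the following substitute in Section 4. At local equilibrium, with $\mathsf L=\ln(e+d\phi_0/d\bar\mu)$ and a universal constant $C$,
$$\sup_{t\ge0}E(t)\le C\int\min\big(\gamma_\infty^2\mathsf L,\ \gamma_\infty^4\mathsf L^2\big)\,d\phi_0.\tag{2}$$

**Without smallness in [H4].** At local equilibrium and for every $p>4$,
$$\sup_{t\ge0}E(t)\le C_p\,\gamma_p^4\int\mathsf L^2(1+\lambda_\infty^2\mathsf L)\,d\phi_0.\tag{3}$$
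If $|\nabla\xi|$ is Lipschitz along the level sets, this is $O(\rho^{-2})$ whatever the size of $\lambda$.

Section 5 gives matching lower bounds for the estimates of Section 3 and for (2), and shows that (3) fails for $p<4$. We do not settle the case $p=4$, nor whether the term $\lambda_\infty^2\mathsf L$ in (3) is needed.

The splitting of the entropy and the control of its microscopic part are classical [3, 8]; see [12] for a use in averaging. Lemma 4.1 is a variant of the relative entropy method [15]. The main new ingredient is the tail estimate of Lemma 4.2.

## 2. The effective dynamics as a projection

### 2.1. Notation

From now on $1\le k<n$, and $|\cdot|$ denotes the Euclidean or operator norm. We set $a=\nabla\xi\nabla\xi^\top$, where $\nabla\xi$ is the $k\times n$ Jacobian, and we read [H1] as $m^2\mathrm{Id}\le a\le M^2\mathrm{Id}$.

Let $\Pi f(z)=\int f\,d\mu_z$. A function $g$ of $z$ is identified with $g\circ\xi$. With the divergence taken row by row, the local mean force and its normalized fluctuation are
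$$F=a^{-1}\nabla\xi\nabla V-\beta^{-1}\operatorname{div}(a^{-1}\nabla\xi),\qquad \tilde F=\beta\sigma(F-\nabla A).$$
As is implicit in [6], we assume that $A$ and $\sigma$ are smooth, that $F\in L^2(\mu_z)$, and that the mean force formula $\nabla A=\Pi F$ holds. Thus $\Pi\tilde F=0$.

Let $\nabla_\Sigma$ be the gradient along the level sets. In place of [H2] and [H3], we only need a transport-information inequality (in the sense of [4]) for the single observable $F$.

**[H2′]** For every $z$ and every $G\in H^1(\mu_z)$ bounded above and away from zero,
$$|\Pi(\tilde FG)|^2\le\theta^2\;\Pi G\;\Pi\big(|\nabla_\Sigma G|^2/G\big).$$

Assumptions [H1]–[H3] imply [H2′] with $\theta=M\beta\kappa/\rho$. Indeed, [H2] and the Otto–Villani theorem [11] give $W_2(\pi,\mu_z)^2\le\rho^{-2}I(\pi|\mu_z)$ for $\pi=G\mu_z/\Pi G$. By [H3], $|\int F\,d\pi-\Pi F|\le\kappa W_2(\pi,\mu_z)$, and finally $|\sigma|\le M$.

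Define
$$T=\sigma^{-1}a^{1/2},\qquad S=T-T^{-\top},\qquad \lambda_p=\sup_z\big\||S|\big\|_{L^p(\mu_z)},\qquad\gamma_p^2=\theta^2+\lambda_p^2 .$$
If $t_i$ are the singular values of $T$, those of $T\pm T^{-\top}$ are $|t_i\pm1/t_i|$. Hence
$$|T|\le1+|S|,\qquad |T+T^{-\top}|^2=4+|S|^2,\qquad\lambda_\infty\le M/m.\tag{4}$$
Also $\Pi(TT^\top)=\mathrm{Id}$, and $\lambda_\infty=0$ if and only if $T=\mathrm{Id}$.

For $f=f(x)$ and $g=g(z)$, set $Df=a^{-1/2}\nabla\xi\nabla f$ and $\bar\nabla g=\sigma\nabla_zg$. Then
$$|\nabla f|^2=|Df|^2+|\nabla_\Sigma f|^2,\qquad Dg=T^\top\bar\nabla g .$$

In all proofs we take $\beta=1$, which amounts to replacing $V$ by $\beta V$ and $t$ by $t/\beta$.

### 2.2. The closure defect

The diffusion matrices are bounded and elliptic, and the reversible measures are finite. So both processes are non-explosive and test functions are dense in the weighted $H^1$ spaces (see [1, Chapter 3]). The densities $u=d\psi_t/d\mu$ and $v=d\phi_t/d\bar\mu$ evolve by the semigroups of the forms $\int|\nabla f|^2d\mu$ and $\int|\bar\nabla g|^2d\bar\mu$. The density of $\psi_t^\xi$ is $\bar u=\Pi u$, and $v_0=\bar u_0$.

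**Lemma 2.1.** *Assume [H1] and [H2′]. If $f\in H^1(\mu)$, then $\Pi f\in H^1(\bar\mu)$ and*
$$R(f):=\Pi(TDf)-\bar\nabla\Pi f=\Pi(SDf)+\Pi(\tilde Ff),\qquad |R(f)|^2\le\gamma_2^2\,\Pi|\nabla f|^2.\tag{5}$$
*If $f$ depends only on $z$, then $R(f)=0$.*

*Proof.* Applying [H2′] to $1+\varepsilon f$ and letting $\varepsilon\to0$ gives $|\Pi(\tilde Ff)|^2\le\theta^2\Pi|\nabla_\Sigma f|^2$ for bounded $f$. Truncation extends this to all $f$.

The rows of $a^{-1}\nabla\xi$ are vector fields that act as $\partial_{z_i}$ on functions of $z$. Integrating by parts along them gives, for $f\in C_c^\infty$,
$$\bar\nabla\Pi f=\Pi(T^{-\top}Df)-\Pi(\tilde Ff).$$
The right-hand side is continuous from $H^1(\mu)$ to $L^2(\bar\mu)$, so the identity extends by density. The bound in (5) follows from the Cauchy–Schwarz inequality, and the last claim from $\Pi(TT^\top)=\mathrm{Id}$. $\square$

It suffices to prove Propositions 3.1 and 4.1 and Corollary 3.1 when $u_0$ is bounded above and away from zero. To see this, replace $u_0$ by the normalization $u_0^j$ of $\min(\max(u_0,1/j),j)$. Then $u^j_t\to u_t$ in $L^1$, and $u_t^j\le2(1+u_t)$ for large $j$. All entropies relative to $\mu$ and $\bar\mu$ converge by dominated convergence, while $E(t)$ is lower semicontinuous. A bound $u_0\le K$ is preserved for large $j$.

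For such data, $u$ and $v$ stay between the same positive bounds. For $t>0$ they take values in $H^1$ and are $C^1$ in time with values in $L^2$. This justifies the chain rules used below.

Since $\int\nabla f\cdot\nabla g\,d\mu=\int(\bar\nabla\Pi f+R(f))\cdot\bar\nabla g\,d\bar\mu$, we have
$$\int g\,\partial_t\bar u\,d\bar\mu=-\int\bar\nabla g\cdot\big(\bar\nabla\bar u+R(u)\big)\,d\bar\mu,\tag{6}$$
$$\int f\,\partial_tv\,d\mu=-\int\nabla f\cdot\nabla v\,d\mu+\int R(f)\cdot\bar\nabla v\,d\bar\mu.\tag{7}$$

Throughout, $\varphi_0(r)=r\ln r-r+1$.

**Lemma 2.2.** *We have*
$$E(t)\le\frac14\int_0^t\!\!\int\frac{|R(u)|^2}{\bar u}\,d\bar\mu\qquad\text{and}\qquad E(t)\le\int_0^t\!\!\int\frac{|R(u)|^2}{\bar u+v}\,d\bar\mu.\tag{8}$$

*Proof.* Let $r=\bar u/v$ and let $\varphi$ be smooth and convex. By (6),
$$\frac d{dt}\int v\varphi(r)\,d\bar\mu=-\int\varphi''(r)\big(v|\bar\nabla r|^2+\bar\nabla r\cdot R(u)\big)d\bar\mu\le\frac14\int\varphi''(r)\frac{|R(u)|^2}v\,d\bar\mu .$$
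The choice $\varphi=\varphi_0$ gives the first bound.

For the second, take $\varphi(1)=\varphi'(1)=0$ and $\varphi''=1/(1+r)$. Then $\varphi_0\le4\varphi$. Indeed, $\varphi_0''\le2\varphi''$ for $r\ge1$, and $\varphi_0\le(r-1)^2\le4\varphi$ for $r\le1$. $\square$

## 3. Error estimation in terms of two entropies

We write $\Delta=\Delta(t)$ and $\Delta_m=H_m(0)-H_m(t)$.

**Proposition 3.1.** *Assume [H1] and [H2′]. For every initial law of finite entropy and every $t\ge0$,*
$$E(t)\le\theta^2H_m(0)+(\lambda_\infty^2+3\theta^4)\,\Delta.\tag{9}$$
*If $\lambda_\infty=0$, then $\theta^2\Delta^2+4\Delta_m(\Delta-\Delta_m)\ge0$ whenever $\theta>0$, and*
$$E(t)\le\frac{\theta^2}4\,x_+,\qquad x_+=\frac{2\Delta_m+\theta^2\Delta+\theta\sqrt{\theta^2\Delta^2+4\Delta_m(\Delta-\Delta_m)}}{2(1+\theta^2)}.\tag{10}$$
*Moreover $x_+\le\Delta$, and*
$$E(t)\le\frac{\theta^2}{4(1+\theta^2)}\big(2H_m(0)+\theta^2\Delta\big).\tag{11}$$

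Thus (10) is never worse than (1). The reason for the gain is that the closure error is governed by the entropy dissipated *along* the level sets. Apart from its initial value, the microscopic entropy is only fed at order $\gamma_\infty^2$.

*Proof.* Let $i_\perp=\int|Du|^2/u\,d\mu$ and $i_\Sigma=\int|\nabla_\Sigma u|^2/u\,d\mu$, so that $\Delta=\int_0^t(i_\perp+i_\Sigma)$. By (5), [H2′] and the Cauchy–Schwarz inequality,
$$\int\frac{|R(u)|^2}{\bar u}\,d\bar\mu\le\big(\lambda_\infty\sqrt{i_\perp}+\theta\sqrt{i_\Sigma}\big)^2.\tag{12}$$
With (8), this recovers the second-order bound of [2, 6]:
$$E(t)\le\tfrac14\gamma_\infty^2\Delta.\tag{13}$$

Set $J=\Pi(TDu)$ and $J'=\Pi(T^{-\top}Du)$. By (5) and (6),
$$-\frac d{dt}H(\psi^\xi_t|\bar\mu)=\int\frac{J\cdot\big(J'-\Pi(\tilde Fu)\big)}{\bar u}\,d\bar\mu.\tag{14}$$
We use $J\cdot J'\le|J+J'|^2/4$, together with (4) and [H2′]. The right-hand side of (14) is then at most
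$$(1+\lambda_\infty^2/4)\,i_\perp+(1+\lambda_\infty)\theta\sqrt{i_\perp i_\Sigma}.$$
Young's inequality therefore gives
$$2H_m'\le-i_\Sigma+\big(\tfrac12\lambda_\infty^2+(1+\lambda_\infty)^2\theta^2\big)\,i_\perp.\tag{15}$$

If $\lambda_\infty\le1$, then (8), (12) and (15) yield
$$E(t)\le\frac12\int_0^t(\lambda_\infty^2i_\perp+\theta^2i_\Sigma)\le\theta^2\Delta_m+\big(\tfrac12\lambda_\infty^2+\tfrac14\theta^2\lambda_\infty^2+2\theta^4\big)\Delta .$$
This implies (9), since $2\theta^2\lambda_\infty^2\le\theta^4+\lambda_\infty^2$. If $\lambda_\infty>1$, then $\theta^2\le\lambda_\infty^2+\theta^4$, and (9) follows from (13).

Now let $\lambda_\infty=0$, so that $J'=J$ and $R(u)=\Pi(\tilde Fu)$. We may assume $\theta>0$, since otherwise $E=0$. Put
$$x=\Delta-\int_0^t\!\!\int\frac{|J|^2}{\bar u}\,d\bar\mu .$$
The Cauchy–Schwarz inequality gives $x\ge\int_0^ti_\Sigma$. Hence $\int_0^t\!\int|R(u)|^2/\bar u\,d\bar\mu\le\theta^2x$ and $E(t)\le\theta^2x/4$.

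Integrating (14) gives $\Delta_m-x=\int_0^t\!\int J\cdot R(u)/\bar u\,d\bar\mu$, and therefore
$$(\Delta_m-x)^2\le\theta^2x(\Delta-x).\tag{16}$$
The associated quadratic equation thus has real roots. They lie in $[0,\Delta]$, the larger one is $x_+$, and $x\le x_+$. This proves (10). The sum of the roots is $(2\Delta_m+\theta^2\Delta)/(1+\theta^2)$, which gives (11). $\square$

For a general initial law, fourth order is recovered by starting the effective dynamics after a short delay.

**Corollary 3.1.** *Assume [H1]–[H3] and $\lambda_\infty=0$. Let $\phi^{t_0}_t$ be the law of the effective dynamics started from $\psi^\xi_{t_0}$ at time $t_0$. For $t\ge t_0$,*
$$H(\psi_t^\xi|\phi_t^{t_0})\le\frac{\theta^2}{4(1+\theta^2)}\Big(2e^{-\rho t_0/\beta}H_m(0)+\theta^2\Delta(t)\Big).$$

*Proof.* By [H2], $i_\Sigma\ge2\rho H_m$. So (15) gives $2H_m(t_0)\le2e^{-\rho t_0}H_m(0)+\theta^2\Delta(t_0)$. Now apply (11) on $[t_0,t]$. $\square$

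## 4. Error estimation for a general reaction coordinate

### 4.1. Bounded initial densities

Fix $p>4$ and write $\gamma=\gamma_p$. In this section $C$ denotes constants that depend only on $p$.

**Proposition 4.1.** *Assume [H1] and [H2′], and let $u_0\le K$ with $L=\ln K\ge1$. Set $s=\min(1,\gamma^2L)$ and $h=H_m(0)$. Then*
$$\sup_{t\ge0}E(t)\le C\Big[(\gamma^2s+\lambda_\infty^2s^2)\,H_0+\gamma_\infty^2\,h\ln\frac{KH_0}h\Big],\tag{17}$$
*where the last term is zero if $h=0$.*

At local equilibrium, (17) improves (13) by a factor of order $s$. The constant depends neither on $n$ and $k$ nor on $M/m$.

For the proof, we compare $u$ with $v\circ\xi$ through $\omega=u/v$. We weight space and time by the entropy dissipation, and so define on $(0,\infty)\times\mathbb R^n$ the measures
$$d\nu_u=\frac{|\nabla u|^2}u\,d\mu\,dt,\qquad d\nu_v=\frac{|\bar\nabla v|^2}v\,d\mu\,dt,\qquad\nu=\nu_u+\nu_v .$$
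The density of $\nu_v$ depends only on $(t,z)$. Each of $\nu_u$ and $\nu_v$ has mass at most $H_0$. Moreover,
$$\nu_u(u\le c)+\nu_v(v\le c)\le8cH_0\qquad\text{for }0<c\le1/e.\tag{18}$$
To obtain (18), compute the dissipation of the convex function $c\,\varphi_0(r/c)\mathbf 1_{r<c}$. Its second derivative is $\mathbf 1_{r<c}/r$, and it lies between $0$ and $4c\varphi_0(r)$.

For a function $\Phi(u,v)$ with partial derivatives $\Phi_u$ and $\Phi_v$, equation (7) gives
$$\frac d{dt}\int\Phi\,d\mu=-\int(\nabla\Phi_u\cdot\nabla u+\nabla\Phi_v\cdot\nabla v)\,d\mu+\int R(\Phi_v)\cdot\bar\nabla v\,d\bar\mu.\tag{19}$$
The next two lemmas come from two choices of $\Phi$.

**Lemma 4.1.** *We have*
$$\mathcal D:=\int_0^\infty\!\!\int\frac{v|\nabla\omega|^2}{(1+\omega)^2}\,d\mu\,dt\le2h+\gamma^2H_0.$$

*Proof.* Take $\Phi=v\varphi(\omega)$ with $\varphi(1)=\varphi'(1)=0$ and $\varphi''=(1+\omega)^{-2}$. Then $0\le\varphi\le\varphi_0$, so initially $\int\Phi\,d\mu\le h$.

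The first term of (19) equals $-\int v\varphi''|\nabla\omega|^2d\mu$. Also $|\nabla\Phi_v|=\omega\varphi''|\nabla\omega|\le|\nabla\omega|/(1+\omega)$. By (5), the second term is at most
$$\frac12\int v\varphi''|\nabla\omega|^2d\mu+\frac{\gamma^2}2\int\frac{|\bar\nabla v|^2}v\,d\bar\mu .$$
It remains to integrate in time. $\square$

**Lemma 4.2.** *Let $0<\tau\le1$ and $N\ge e$ satisfy $N^2\gamma^2L\le\tau^2$. Then*
$$\nu\big(|\omega-1|>\tau\big)\le C\Big[\frac{H_0}{N^4}+\frac{L+\ln N}\tau\,D_0\Big],\qquad D_0=\int\Big(|u_0-v_0|-\frac\tau4v_0\Big)_+d\mu .$$

*Proof.* **Step 1: the functional.** Set
$$Q=N^p,\qquad c=1/Q,\qquad L_c=\ln(KQ),\qquad\varepsilon=\frac\tau{12L_c},\qquad\varkappa=\frac{2\ln Q}\tau .$$
Define $U$ by $U(0)=0$ and $U'(r)=\ln(\max(r,c)/K)$. On $[0,K]$ we have
$$-L_c\le U'\le0,\qquad -L_cr\le U\le0,\qquad U''=\mathbf 1_{r>c}/r .$$
For a fixed sign $\iota=\pm1$, let
$$Z=\iota(u-v)-\frac\tau4v+\varepsilon\big(U(u)+U(v)\big),\qquad Y=\frac Zv .$$
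Then $Z\le|u-v|-\tau v/4$. Where $\iota(\omega-1)>\tau$, we have $\omega+1\le3|\omega-1|/\tau$, and hence
$$Y\ge\iota(\omega-1)-\frac\tau4-\varepsilon L_c(\omega+1)\ge\frac34|\omega-1|-\frac\tau4\ge\frac\tau2.\tag{20}$$

Define $\chi$ by $\chi(0)=0$ and $\chi'(y)=\exp(\varkappa\min(y_+,\tau/2))$. Then
$$1\le\chi'\le Q,\qquad\chi''=\varkappa\chi'\mathbf 1_{(0,\tau/2)},\qquad0\le\chi(y)-y\le Qy_+ .$$
We apply (19) to $\Phi=v\chi(Y)$. Below, $\chi'$ and $\chi''$ are evaluated at $Y$ unless otherwise stated.

**Step 2: the time derivative.** Let $Z_v=-\iota-\tau/4+\varepsilon U'(v)$, and note that $|Z_v-y|\le2$ for $0\le y\le\tau/2$. We compute
$$\Phi_v=\chi(Y)+(Z_v-Y)\chi',\qquad\nabla\Phi_v=(Z_v-Y)\chi''\nabla Y+\varepsilon\chi'U''(v)\nabla v,$$
$$\nabla\Phi_u\cdot\nabla u+\nabla\Phi_v\cdot\nabla v=v\chi''|\nabla Y|^2+\varepsilon\chi'\big(U''(u)|\nabla u|^2+U''(v)|\nabla v|^2\big).\tag{21}$$
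By (5), $R(\Phi_v)\cdot\bar\nabla v$ is a sum of three terms.

The first term comes from $\varepsilon\chi'U''(v)\nabla v$. Since $SDv\cdot\bar\nabla v=|\nabla v|^2-|\bar\nabla v|^2$, it equals
$$\varepsilon\,\Pi\big[\chi'U''(v)(|\nabla v|^2-|\bar\nabla v|^2)\big].$$
Its effect in (19) is exactly to replace $|\nabla v|^2$ by $|\bar\nabla v|^2$ in (21).

The second term comes from $(Z_v-Y)\chi''\nabla Y$. It is at most
$$2\,\Pi\big(|S|\chi''|\nabla Y|\big)|\bar\nabla v|\le\frac v2\,\Pi\big(\chi''|\nabla Y|^2\big)+2\varkappa\,\Pi\big(|S|^2\chi'\big)\frac{|\bar\nabla v|^2}v .$$

The third term is $\Pi(\tilde F\Phi_v)\cdot\bar\nabla v$. On a level set, $v$ and $Z_v$ are constant, so $\Phi_v=\Psi(Y)$ for a function $\Psi$ with $|\Psi'(y)|\le2\chi''(y)$. Put
$$G_1=4\chi',\qquad G_2=G_1+\Psi(Y)-\Psi(0).$$
Both functions satisfy $2\chi'\le G_j\le6\chi'$ and $|\nabla_\Sigma G_j|\le6\chi''|\nabla Y|$. So [H2′] gives
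$$|\Pi(\tilde FG_j)|^2\le108\,\theta^2\varkappa\;\Pi\chi'\;\Pi\big(\chi''|\nabla Y|^2\big).$$
Since $\Pi(\tilde F\Phi_v)=\Pi(\tilde FG_2)-\Pi(\tilde FG_1)$, the third term is at most
$$\frac v2\,\Pi\big(\chi''|\nabla Y|^2\big)+216\,\theta^2\varkappa\,\Pi\chi'\,\frac{|\bar\nabla v|^2}v .$$

Write $\Gamma^2=\theta^2+|S|^2$ and $\mathcal I=U''(u)|\nabla u|^2+U''(v)|\bar\nabla v|^2$. The terms in $|\nabla Y|^2$ are absorbed by (21), and we obtain
$$\frac d{dt}\int\Phi\,d\mu\le-\varepsilon\int\chi'\mathcal I\,d\mu+216\,\varkappa\int\Gamma^2\chi'\frac{|\bar\nabla v|^2}v\,d\mu.\tag{22}$$

**Step 3: absorption.** By conservation of mass, $\frac d{dt}\int Z\,d\mu=-\varepsilon\int\mathcal I\,d\mu$. The quantity $\int(\Phi-Z)\,d\mu$ is nonnegative, and it is at most $QD_0$ at time zero. Subtracting this identity from (22) and integrating in time gives
$$\int(\chi'-1)\,\mathcal I\,d\mu\,dt\le\frac{QD_0}\varepsilon+\Lambda\int\Gamma^2\chi'\,d\nu_v,\qquad\Lambda=\frac{216\varkappa}\varepsilon .$$
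We have $\mathcal I\,d\mu\,dt=\mathbf 1_{u>c}\,d\nu_u+\mathbf 1_{v>c}\,d\nu_v$. By (18) and $Qc=1$, it follows that
$$\int\chi'\,d\nu\le10H_0+\frac{QD_0}\varepsilon+\Lambda\int\Gamma^2\chi'\,d\nu_v .$$

Pointwise, $\Lambda\Gamma^2\le\frac12+(2\Lambda\Gamma^2)^{p/2}$, and $\Pi\Gamma^p\le\gamma^p$ by Minkowski's inequality. The density of $\nu_v$ is constant on level sets, so the last term is at most
$$\frac12\int\chi'\,d\nu+Q(2\Lambda\gamma^2)^{p/2}H_0 .$$
We absorb the first part into the left-hand side, which is finite. By (20), $\chi'=Q$ where $\iota(\omega-1)>\tau$. Therefore
$$\nu\big(\iota(\omega-1)>\tau\big)\le\frac{20H_0}Q+\frac{2D_0}\varepsilon+2(2\Lambda\gamma^2)^{p/2}H_0 .$$

Finally, $L_c=L+p\ln N\le2pL\ln N$, so $\Lambda\gamma^2\le C(\ln N/N)^2$. Since $p>4$, we have $(\ln N/N)^p\le CN^{-4}$. Summing over $\iota=\pm1$ concludes the proof. $\square$

*Proof of Proposition 4.1.* We may assume $H_0>0$ and $\gamma>0$, since otherwise $E=0$. Let $\eta^2=\gamma^2L+h/H_0$.

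If $\eta\ge1/e$, then $s$ or $h/H_0$ is at least $1/(2e^2)$, and (17) follows from (13). So assume $\eta<1/e$. Then $\gamma\le1$ and $s=\gamma^2L$. Let $h_*=h\ln(KH_0/h)\ge h$.

**Step 1: two consequences of Lemma 4.2.** For $e\eta\le\tau\le1$, apply the lemma with $N=\tau/\eta$. If $h=0$, then $D_0=0$. Otherwise $L+\ln N\le\ln(KH_0/h)$.

We have $h=\int v_0\varphi_0(\omega_0)\,d\mu$ and $\varphi_0(r)\ge\frac14\min(|r-1|,|r-1|^2)$. For $x\ge0$, both $(x-1/4)_+$ and $\int_0^1(x-\tau/4)_+\,d\tau$ are at most $2\min(x,x^2)$. Taking $\tau=1$ therefore gives
$$\nu(\omega>2)\le C(\eta^4H_0+h_*)\le C(s^2H_0+h_*).\tag{23}$$
We next integrate against $2\tau\,d\tau$, using the bound $2H_0$ on the mass of $\nu$ for $\tau<e\eta$. This gives
$$\int\min(|\omega-1|,1)^2\,d\nu\le C(\eta^2H_0+h_*)\le C(sH_0+h_*).\tag{24}$$

**Step 2: the defect.** Since $R(v)=0$ and $\Pi\tilde F=0$,
$$R(u)=\Pi\big(SD(u-v)\big)+\Pi\big(\tilde F(u+v)\big).$$
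With $\vartheta=(\omega-1)\mathbf 1_{\omega\le2}-\mathbf 1_{\omega>2}$, we split
$$D(u-v)=\mathbf 1_{\omega\le2}\,vD\omega+\vartheta\,T^\top\bar\nabla v+\mathbf 1_{\omega>2}\,Du .$$
Note that $|\vartheta|=\min(|\omega-1|,1)$. By (4), $\Pi|ST^\top|^2\le(\lambda_2+\lambda_4^2)^2\le4\gamma^2$.

We apply the Cauchy–Schwarz inequality to these three pieces, and [H2′] to $u+v$. This yields
$$\begin{aligned}\frac{|R(u)|^2}{4(\bar u+v)}\le{}&\gamma^2v\,\Pi\big(\mathbf 1_{\omega\le2}|\nabla\omega|^2\big)+4\gamma^2\,\Pi(\vartheta^2)\frac{|\bar\nabla v|^2}v\\&+\lambda_\infty^2\,\Pi\Big(\mathbf 1_{\omega>2}\frac{|\nabla u|^2}u\Big)+\theta^2\,\Pi\Big(\frac{|\nabla_\Sigma u|^2}{u+v}\Big).\end{aligned}$$
In the last term, the integrand is at most $3v|\nabla\omega|^2/(1+\omega)^2$ on $\{\omega\le2\}$, and at most $|\nabla u|^2/u$ elsewhere. The second bound of (8) thus gives
$$E(t)\le C\Big[\gamma^2\mathcal D+\gamma^2\int\vartheta^2\,d\nu_v+\gamma_\infty^2\,\nu_u(\omega>2)\Big].$$
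Insert Lemma 4.1, (23) and (24). Since $\gamma^2\le s\le1$ and $\gamma\le\gamma_\infty$, we obtain (17). $\square$

### 4.2. Unbounded initial densities

We now remove the boundedness assumption at local equilibrium, by an extrapolation argument in the style of Yano [14].

**Corollary 4.1.** *Assume [H1] and [H2′], and let $\psi_0$ be a local equilibrium. With $\mathsf L=\ln(e+v_0)$,*
$$\sup_{t\ge0}E(t)\le C\int\Theta(\mathsf L)\,d\phi_0,\qquad\Theta(L)=\gamma^2L\min(1,\gamma^2L)+\lambda_\infty^2L\min(1,\gamma^2L)^2 .$$
*In particular, (2) and (3) hold.*

*Proof.* For $j\ge0$, let $O_j=\{2^j\le\mathsf L<2^{j+1}\}$ and $m_j=\phi_0(O_j)$, discarding the indices with $m_j=0$. Conditioning $\psi_0$ on $\xi\in O_j$ gives a local equilibrium. Its density is at most $e^{L_j}$ and its entropy is at most $L_j$, where $L_j=2^{j+1}+\ln(1/m_j)$.

Both evolutions are linear and the relative entropy is jointly convex. Hence (17) gives $E(t)\le C\sum_jm_j\Theta(L_j)$.

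The function $\Theta$ is nondecreasing, and $\Theta(rL)\le r^3\Theta(L)$ for $r\ge1$. If $m_j\ge e^{-2^j}$, then $L_j\le3\cdot2^j$, so
$$m_j\Theta(L_j)\le27\int_{O_j}\Theta(\mathsf L)\,d\phi_0 .$$
Otherwise $L_j\le3\ln(1/m_j)$, so
$$m_j\Theta(L_j)\le C\sqrt{m_j}\,\Theta(1)\le Ce^{-2^{j-1}}\int\Theta(\mathsf L)\,d\phi_0 .$$
Summing over $j$ proves the estimate. Bound (3) is immediate, and (2) follows by taking $p=5$ and using $\gamma\le\gamma_\infty$. $\square$

### 4.3. The case of a large separation of scales

**Corollary 4.2.** *Let $k=1$. Assume [H1]–[H3] and $\big|\nabla_\Sigma|\nabla\xi|^2\big|\le\kappa'$. At local equilibrium, with a universal constant $C$,*
$$\sup_{t\ge0}E(t)\le C\,\frac{M^2}{m^2}\Big(\frac{\kappa'^2}{m^4\rho}+\frac{M^2\beta^2\kappa^2}{\rho^2}\Big)^2\int\mathsf L^3\,d\phi_0 .$$

*Proof.* By [H2] and Herbst's argument [1, Section 5.4], a $\kappa'$-Lipschitz function on $\Sigma_z$ deviates from its mean by more than $r$ with probability at most $2e^{-\rho r^2/(2\kappa'^2)}$. Since $|S|\le\big||\nabla\xi|^2-\sigma^2\big|/m^2$, we get $\lambda_5\le C\kappa'/(m^2\sqrt\rho)$. Now use (3) and (4). $\square$

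For the stiff potentials $V_0+q^2/\varepsilon$ with $\nabla\xi\cdot\nabla q=0$, a formal argument in [6, Section 3.2] gives $\rho\sim1/\varepsilon$ and $\kappa=O(1)$. When these orders hold and $\kappa'=O(1)$, the bounds for local equilibria with $\int\mathsf L^3d\phi_0=O(1)$ compare as follows.

| | Estimate (1) | This article |
|---|---|---|
| $\lambda=0$ | $O(\varepsilon^2)$ | $O(\varepsilon^4)$ |
| $\lambda$ of order 1 | $O(1)$ | $O(\varepsilon^2)$ |

## 5. Optimality: two test cases

Both examples have $n=2$, $k=1$ and $\beta=1$, and satisfy [H1]–[H4]. We write $\mathcal N(\cdot,\cdot)$ for the Gaussian law of given mean and variance.

### 5.1. A linear reaction coordinate

**Proposition 5.1.** *Fix $\theta>0$, and consider systems with $\lambda=0$ and $M\kappa/\rho=\theta$.*

1. *For every value of $\Delta_m/\Delta$ allowed by Proposition 3.1, there is a sequence of examples along which $\Delta_m/\Delta$ tends to this value and $E/\Delta-\theta^2x_+/(4\Delta)\to0$.*
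2. *Among local equilibria, the supremum of $E/\Delta$ is $\theta^4/(4(1+\theta^2))$.*
3. *If $\theta\le1$, there are examples with $E\ge\theta^2H_0/12$.*

*Proof.* Take
$$V(z,y)=\tfrac12z^2+\tfrac\rho2w^2,\qquad w=y-\theta z,\qquad\xi=z .$$
Then $M=1$, [H2] holds with constant $\rho$, and $\kappa=\theta\rho$.

Start from independent variables $z\sim\mathcal N(Nz_0,\epsilon)$ and $w\sim\mathcal N(Nw_0,1/\rho)$. This is a local equilibrium when $w_0=0$. All laws remain Gaussian, with covariances independent of $N$. The mean of $(z,w)$ is $N(z_t,w_t)$, where
$$\dot z=-z+\theta\rho w,\qquad\dot w=-\rho w-\theta\dot z .$$
Also $\phi_t=\mathcal N\big(Nz_0e^{-t},\,1-(1-\epsilon)e^{-2t}\big)$. Divide the entropies by $N^2$, let $N\to\infty$, and then let $\epsilon\to0$. The limits are
$$E(t)=\frac{(z_t-z_0e^{-t})^2}{2(1-e^{-2t})},\qquad H(\psi_t|\mu)=\frac{z_t^2+\rho w_t^2}2,\qquad H_m(t)=\frac{\rho w_t^2}2 .$$

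For assertion 1, put $d=\theta\rho w_0$ and $q=d-z_0$, which are arbitrary real numbers. As $t\to0$,
$$E/t\to d^2/4,\qquad\Delta/t\to q^2+d^2/\theta^2,\qquad\Delta_m/t\to dq+d^2/\theta^2 .$$
Given admissible values of $\Delta$ and $\Delta_m$, choose $d=\theta\sqrt{x_+}$ and $q=\pm\sqrt{\Delta-x_+}$. Since $x_+$ gives equality in (16), one of the two signs makes these limits equal to $\theta^2x_+/4$, $\Delta$ and $\Delta_m$.

For assertion 2, take $w_0=0$ and let $\rho\to\infty$. We have $\rho w_t^2\le z_0^2$ and $\frac d{dt}\big((1+\theta^2)z+\theta w\big)=-z$. Hence $z_t\to z_0e^{-t/(1+\theta^2)}$. Moreover $\Delta\le(z_0^2-z_t^2)/2$. Letting $t\to0$ shows that the supremum is at least $\theta^4/(4(1+\theta^2))$, and (11) gives equality.

For assertion 3, take $z_0=0$ and $t=1/\rho$, and let $\rho\to\infty$. Then
$$\frac E{H_0}\to\frac{\theta^2}2\Big(\frac{1-e^{-1-\theta^2}}{1+\theta^2}\Big)^2>\frac{\theta^2}{12}.\qquad\square$$

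### 5.2. A nonlinear reaction coordinate

**Proposition 5.2.** *There are constants $c,C>0$ with the following property. For all $0<\delta\le1/2$ and $r\ge1$, there are systems with $\gamma_\infty\le C\delta$ and $\theta$ arbitrarily small, and local equilibria, such that*
$$H_0=\frac{r^2}2,\qquad\int\mathsf L^3\,d\phi_0\le Cr^6,\qquad\sup_tE(t)\ge c\min(\delta^2r^2,\delta^4r^4).$$

By Hölder's inequality, $\int\mathsf L^q\,d\phi_0\le Cr^{2q}$ for $0\le q\le3$. So (2) is attained up to a constant for every $\delta$ and $r$.

Now take $r=1/\delta$. Then $\sup_tE\ge c$, whereas $\gamma_\infty^4\int\mathsf L^q\,d\phi_0\le C\delta^{4-2q}$. Thus the exponent 2 of $\mathsf L$ in (2) cannot be lowered. The same choice gives $\sup_tE\ge c\,\delta^2H_0$, so the term $\lambda_\infty^2$ in (9) cannot be improved. Together with Proposition 5.1, this shows that each of the three terms of (9) has the optimal order.

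*Proof.* Let $g=\delta g_0$, where $g_0$ is a fixed smooth nonconstant function with $|g_0|\le1$ and $g_0'$ compactly supported. For a large integer $j$, put $\ell=j^{-2}$ and $\varsigma(\zeta)=j\sin(\zeta/j)$.

Introduce coordinates $(\zeta,y)$ on $\mathbb R^2$ by
$$x_1=\ell\big(\zeta+\varsigma(\zeta)g(y)\big),\qquad x_2=y .$$
Take $\xi=\ell\zeta$, and choose $V$ so that $(\zeta,y)$ is a standard Gaussian vector under $\mu$.

**The constants.** With $f=\ell\varsigma g'$ and $d=1+\varsigma'g$, we have
$$\nabla\xi=\frac{(1,-f)}d,\qquad a=\frac{1+f^2}{d^2}.$$
The function $f$ and its $y$-derivatives are $O(1/j)$, and they vanish for $y$ outside a fixed compact set. Hence [H1] holds, and $\lambda_\infty\le C\delta$ for large $j$.

On $\Sigma_z$, the variable $y$ is standard Gaussian and the metric is $(1+f^2)\,dy^2$. So [H2] holds with $\rho\to1$.

In the coordinates $(z,y)$, the field $\nabla\xi/a$ is $\partial_z+\mathsf X\partial_y$ with $\mathsf X=-fd/(1+f^2)$. Therefore $F=A'(z)+y\mathsf X-\partial_y\mathsf X$. This gives $\kappa=O(1/j)$, and so $\theta\to0$.

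**The limit dynamics.** On the time scale $\ell^2$, the pair $(\zeta,y)$ is the diffusion that is reversible for the standard Gaussian measure and has diffusion matrix
$$\begin{pmatrix}a&-\ell f/d\\-\ell f/d&\ell^2\end{pmatrix}.$$
This matrix converges locally uniformly, with its first derivatives, to $\operatorname{diag}(\alpha(y),0)$, where $\alpha=(1+g)^{-2}$.

Locally uniform convergence of the coefficients implies weak convergence of the diffusions when the limit has continuous coefficients and a well-posed martingale problem [13, Theorem 11.1.4]. In our limit, $y$ is frozen and $\zeta$ is an Ornstein–Uhlenbeck process with rate $\alpha(y)$. In the same way, the rescaled effective dynamics converges to the Ornstein–Uhlenbeck process with rate $\bar\alpha=\mathbb E\,\alpha(y)$.

**The lower bound.** Start from the local equilibrium with $\zeta\sim\mathcal N(r,1)$. Then $v_0=e^{r\zeta-r^2/2}$, which gives the claims on $H_0$ and $\mathsf L$. By lower semicontinuity,
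$$\liminf_{j\to\infty}E(\ell^2)\ge H\Big(\mathbb E\,\mathcal N\big(re^{-\alpha(y)},1\big)\,\Big|\,\mathcal N\big(re^{-\bar\alpha},1\big)\Big).\tag{25}$$
The mixture has variance $1+w$, where $w=r^2\operatorname{Var}(e^{-\alpha(y)})\ge c\,\delta^2r^2$. Gaussian laws maximize the differential entropy at fixed variance. So the right-hand side of (25) is at least
$$\tfrac12\big(w-\ln(1+w)\big)\ge\tfrac18\min(w,w^2).\qquad\square$$

**Remark 5.1.** The same construction shows that (3) fails for $p<4$. Choose $0\le g\le1/2$, equal to $1/2$ on a set of Gaussian measure $\epsilon$ and vanishing outside a set of measure $2\epsilon$. For large $j$, we have $\gamma_p\le C\epsilon^{1/p}$ and $\lambda_\infty\le C$.

Take $r^2=C_0\ln(1/\epsilon)$ with $C_0$ a large constant. The half-line $[re^{-4/9},\infty)$ has mass at least $\epsilon/2$ under the first law in (25), and at most $\epsilon^2$ under the second. Hence $\sup_tE\ge c\,\epsilon$ for small $\epsilon$. The right-hand side of (3) is $O(\epsilon^{4/p}\ln^3(1/\epsilon))$, which is $o(\epsilon)$.
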